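\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short existence proof for critical Hamiltonian systems]{A short existence proof for Hamiltonian systems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lane-Emden systems; Critical hyperbola; Mountain Pass theorem; Positive solutions.}
\subjclass[2020]{35J47, 35J50, 35B33.}

\begin{abstract}
We give a short proof of the theorem of Guimar\~aes and dos Santos on positive solutions for lower order perturbations of the critical Lane-Emden system in a bounded smooth domain of $\R^N$. It covers the whole critical hyperbola for $N\geq4$, and the arcs $p\leq 7/2$ and $p\geq 8$ for $N=3$. The energy estimate reduces to the maximum principle and one elementary integral, and no concentration-compactness is needed. For $1$-homogeneous perturbations the proof gives the optimal range of parameters.
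\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq3$, be a bounded smooth domain. Brezis and Nirenberg \cite{BN} discovered that a lower order term can restore the solvability of a critical equation. For
\begin{equation}\label{eq:BN}
-\Delta u=\lambda u+u^{\frac{N+2}{N-2}},\ \ u>0\ \ \text{in }\Omega,\qquad u=0\ \ \text{on }\partial\Omega,
\end{equation}
they found a solution whenever $N\geq4$ and $0<\lambda<\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. They also showed that in a ball of $\R^3$ there is none for $\lambda\leq\lambda_1/4$.

For Hamiltonian systems, the role of the Sobolev exponent passes to the critical hyperbola
\begin{equation}\label{HC}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N},
\end{equation}
which goes back to Mitidieri \cite{Mit} and van der Vorst \cite{vdV}. The counterpart of \eqref{eq:BN} is
\begin{equation}\tag{HS}\label{HS}
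\left\{
\begin{array}{ll}
-\Delta u=\lambda|v|^{r-1}v+|v|^{p-1}v&\text{in }\Omega,\\
-\Delta v=\mu|u|^{s-1}u+|u|^{q-1}u&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
with $\lambda,\mu>0$, $(p,q)$ as in \eqref{HC}, and
\begin{equation}\label{rs}
0<r<p,\qquad 0<s<q,\qquad rs\geq1.
\end{equation}
Hulshof, Mitidieri and van der Vorst \cite{HMV} studied the case $r=s=1$, $N\geq4$ by a dual variational method. Melo and dos Santos \cite{MS} considered a perturbation in only one of the equations. The full range \eqref{rs} was reached by Guimar\~aes and dos Santos \cite[Theorem 1.1]{GS}, and our purpose is to give a simple proof of their result.

Let $K$ be the inverse of $-\Delta$ in $\Omega$ with zero boundary values, and let $\kappa$ be its norm as an operator from $L^{\frac{s+1}{s}}(\Omega)$ to $L^{r+1}(\Omega)$.

\begin{theorem}\label{main}
Let $\lambda,\mu>0$, let \eqref{HC} and \eqref{rs} hold, and if $rs=1$ assume that
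\begin{equation}\label{small}
\lambda\mu^r\kappa^{r+1}<1.
\end{equation}
Suppose that $N\geq4$, or that $N=3$ and $p\notin(7/2,8)$. Then \eqref{HS} has a solution with $u,v\in C^2(\overline\Omega)$ and $u,v>0$ in $\Omega$.
\end{theorem}

For $r=s=1$, condition \eqref{small} reads $\lambda\mu<\lambda_1^2$. In general it is weaker than the smallness conditions of \cite{GS}, and it is necessary for existence; see Remark \ref{rem:small}.

As in \cite{GS}, we use reduction by inversion, a device due to Lions \cite{Lions}, and the Mountain Pass theorem. Say that $p\leq q$. The proof in \cite{GS} inverts the first equation of \eqref{HS}. The effect of $\lambda v^r$ must then be recovered from the inverse function, by integrating over several rings in several regimes of the exponents. The Palais--Smale condition is obtained there by concentration-compactness. Our argument differs in three places.
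\begin{itemize}
\item[a)] We invert the second equation. The functional also appears in \cite{GS}, but it is used there for $q\leq p$. For $p\leq q$ it keeps the useful term $\lambda v^r$ explicit, and the other perturbation can be discarded from the energy estimate.
\item[b)] We truncate the Laplacian of the ground state instead of the ground state itself. By the maximum principle, the resulting potential lies above the ground state minus a constant, a profile of the kind used by Aubin \cite{Aubin} in the Yamabe problem. No derivative has to be estimated, and only one component of the ground state matters, whose decay rate is the same for all $p\leq q$.
\item[c)] We do not prove the Palais--Smale condition. Following the scheme of \cite[Section 2]{BN}, we only show that the weak limit of a Palais--Smale sequence is a nonzero solution. The inverted equation gives the required pointwise convergence at once.
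\end{itemize}
We also include a short proof of regularity. Besides textbook material, the only input is the existence and decay of the ground state in $\R^N$ \cite{Lions,HV}, on which \cite{GS} relies as well.

Section \ref{sec:var} introduces the functional, establishes its geometry and states the bound on its level. Section \ref{sec:PS} deals with Palais--Smale sequences and concludes the proof of Theorem \ref{main}. The proofs of regularity and of the level bound are in Section \ref{sec:app}, which ends with a consequence for $N=3$.

\section{The functional and its Mountain Pass geometry}\label{sec:var}

Conditions \eqref{HC} and \eqref{rs} are in force from now on. They give
\[
pq>1,\qquad (N-2)(p+1)>N,\qquad \frac q{q+1}-\frac1{p+1}=\frac2N .
\]
We write $|\cdot|_\theta$ for the norm of $L^\theta$, and $C$ for positive constants that may change from line to line. We work in $X=L^{\frac{q+1}q}(\Omega)$, with norm $\|\cdot\|$.

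Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. Let $S>0$ be the best constant in the Hardy--Littlewood--Sobolev inequality $S|\Gamma*z|_{p+1}\leq|z|_{\frac{q+1}q}$ on $\R^N$. The operator $K$ is symmetric and compact on $L^\theta(\Omega)$ for $1<\theta<\infty$, and its kernel lies between $0$ and $\Gamma(x-y)$. Therefore
\begin{equation}\label{HLS}
S|Kz|_{p+1}\leq|z|_{\frac{q+1}q}\qquad\text{and, by duality,}\qquad S|Kz|_{q+1}\leq|z|_{\frac{p+1}p}.
\end{equation}
In particular $\kappa<\infty$. Set
\[
\begin{aligned}
f(t)&=\lambda (t^+)^r+(t^+)^p,& F(t)&=\int_0^tf(\tau)\,d\tau,\\
g(t)&=\mu|t|^{s-1}t+|t|^{q-1}t,\qquad& \overline G(t)&=\int_0^tg^{-1}(\tau)\,d\tau .
\end{aligned}
\]
The bound $|g^{-1}(t)|\leq|t|^{1/q}$ and a change of variables give, respectively,
\begin{equation}\label{G}
\overline G(t)\leq\frac q{q+1}|t|^{\frac{q+1}q},\qquad
\overline G(g(t))=\frac{\mu s}{s+1}|t|^{s+1}+\frac q{q+1}|t|^{q+1}.
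\end{equation}
Taking $z=-\Delta v$ as the unknown, we consider
\[
I(z)=\int_\Omega\overline G(z)\,dx-\int_\Omega F(Kz)\,dx,\qquad z\in X.
\]
By \eqref{HLS} and the growth of $f$ and $g^{-1}$, we have $I\in C^1(X,\R)$. With $u=g^{-1}(z)$ and $v=Kz$,
\begin{align}
I'(z)&=u-Kf(v)\in L^{q+1}(\Omega)=X^*,\label{I1}\\
I(z)&=\frac{\mu s}{s+1}|u|_{s+1}^{s+1}+\frac q{q+1}|u|_{q+1}^{q+1}-\frac\lambda{r+1}|v^+|_{r+1}^{r+1}-\frac1{p+1}|v^+|_{p+1}^{p+1},\label{I2}\\
\langle I'(z),z\rangle&=\mu|u|_{s+1}^{s+1}+|u|_{q+1}^{q+1}-\lambda|v^+|_{r+1}^{r+1}-|v^+|_{p+1}^{p+1}.\label{I3}
\end{align}

\begin{defi}
A weak solution is a pair $(u,v)\in L^{q+1}(\Omega)\times L^{p+1}(\Omega)$ such that $u=Kf(v)$ and $v=Kg(u)$.
\end{defi}

\begin{lem}\label{reg}
If $(u,v)$ is a weak solution and $v\not\equiv0$, then $u$ and $v$ belong to $C^2(\overline\Omega)$, are positive in $\Omega$ and solve \eqref{HS}.
\end{lem}

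The proof is given in Section \ref{sec:reg}.

\begin{prop}\label{geometry}
Assume \eqref{small} if $rs=1$, and put $m=\frac{s+1}s$. There are $\alpha,\varrho>0$ such that $I(z)\geq\alpha\|z\|^m$ for $\|z\|\leq\varrho$.
\end{prop}

\begin{proof}
Let $\|z\|\to0$, so that $E:=\int_\Omega\overline G(z)\,dx\to0$. With $u=g^{-1}(z)$, write $z=z_1+z_2$, where $z_1=\mu|u|^{s-1}u$ and $z_2=|u|^{q-1}u$. The identity in \eqref{G} and $s<q$ give
\[
|z_1|_m\leq\mu^{\frac1{s+1}}(mE)^{\frac1m},\qquad \|z_2\|\leq CE^{\frac q{q+1}}=o(E^{\frac1m}).
\]
Hence $\|z\|\leq CE^{1/m}$ and, by \eqref{HLS},
\[
|Kz|_{p+1}\leq CE^{\frac1m},\qquad
|Kz|_{r+1}\leq\kappa|z_1|_m+C\|z_2\|\leq\big(\kappa\mu^{\frac1{s+1}}+o(1)\big)(mE)^{\frac1m}.
\]
Now $p+1>r+1\geq m$, and $r+1=m$ exactly when $rs=1$. It follows that $\int_\Omega F(Kz)\,dx\leq(\gamma+o(1))E$, where $\gamma=0$ if $rs>1$ and $\gamma=\lambda\mu^r\kappa^{r+1}<1$ if $rs=1$. Thus $I(z)\geq\frac{1-\gamma}2E\geq\alpha\|z\|^m$ for small $\|z\|$.
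\end{proof}

\begin{obs}\label{rem:small}
Let $rs=1$. The following two facts on \eqref{small} are not used in the proof of Theorem \ref{main}.

(i) Up to interchanging the two equations, the smallness hypothesis in \cite[Section 2]{GS} is
\[
\lambda\mu^r\leq2^{-r-1}(2|\Omega|)^{-\beta}\mathcal C^{r+1},\qquad \beta=\frac{q-s}{s(q+1)},\qquad \mathcal C=\inf_{z\in X\setminus\{0\}}\frac{\|z\|}{|Kz|_{r+1}}.
\]
H\"older's inequality gives $\|z\|^{r+1}\leq|\Omega|^\beta|z|_{r+1}^{r+1}$, so $(\mathcal C\kappa)^{r+1}\leq|\Omega|^\beta$. Therefore that hypothesis implies \eqref{small}.

(ii) If \eqref{HS} has a positive solution, then \eqref{small} holds, by Schur's test. Indeed, $\mu K(u^s)<v$ and $\lambda K(v^r)<u$ in $\Omega$. By compactness, $\kappa=|Kz|_{r+1}$ for some $z\geq0$ with $|z|_{r+1}=1$. H\"older's inequality gives $(Kz)^{r+1}\leq(K(u^s))^rK(z^{r+1}/u)$. Integrating, we get $\kappa^{r+1}\leq\mu^{-r}\int_\Omega z^{r+1}u^{-1}K(v^r)\,dx<\mu^{-r}\lambda^{-1}$.
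\end{obs}

\begin{prop}\label{level}
Suppose that
\begin{equation}\label{range}
p\leq q\qquad\text{and}\qquad q+1\geq\Big(\frac N{N-2}\Big)^2 .
\end{equation}
Then there is $e\in X$ such that $I(e)<0$ and $\max_{0\leq t\leq1}I(te)<\frac2NS^{N/2}$.
\end{prop}

The proof is given in Section \ref{sec:level}.

\section{Palais--Smale sequences}\label{sec:PS}

\begin{prop}\label{PS}
If $I(z_n)\to c\in\big(0,\frac2NS^{N/2}\big)$ and $I'(z_n)\to0$, then there is a weak solution $(u,v)$ with $v\not\equiv0$.
\end{prop}

\begin{proof}
Put $u_n=g^{-1}(z_n)$ and $v_n=Kz_n$. We pass to subsequences without further notice.

\smallskip
\noindent\textbf{Step 1.} \emph{The sequence is bounded.} By \eqref{I2}, \eqref{I3}, $rs\geq1$ and $r<p$,
\[
\Big(\frac q{q+1}-\frac1{r+1}\Big)|u_n|_{q+1}^{q+1}\leq I(z_n)-\frac{\langle I'(z_n),z_n\rangle}{r+1}\leq C(1+\|z_n\|)\leq C(1+|u_n|_{q+1}^q).
\]
The coefficient on the left is positive because $qr>1$. So $u_n$, $z_n$ and $v_n$ are bounded in $L^{q+1}$, $X$ and $L^{p+1}$, respectively.

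\smallskip
\noindent\textbf{Step 2.} \emph{The limit is a weak solution.} Recall that a bounded sequence in $L^\theta(\Omega)$, $1<\theta<\infty$, which converges a.e.\ also converges weakly in $L^\theta$, and strongly in $L^{\eta}$ for $1\leq\eta<\theta$.

Let $z_n\rightharpoonup z$ in $X$. Since $K$ is compact, $v_n\to v:=Kz$ a.e., and hence $f(v_n)\rightharpoonup f(v)$ in $L^{\frac{p+1}p}$. By \eqref{I1} and compactness again,
\[
u_n=Kf(v_n)+I'(z_n)\to u:=Kf(v)\quad\text{a.e.}
\]
Then $z_n=g(u_n)\to g(u)$ a.e., so $z=g(u)$ and $v=Kg(u)$.

\smallskip
\noindent\textbf{Step 3.} \emph{The limit is not zero.} Suppose that $v\equiv0$. Then $u\equiv0$, and so $|u_n|_{s+1}\to0$ and $|v_n|_{r+1}\to0$. By \eqref{I3}, $|u_n|_{q+1}^{q+1}$ and $|v_n^+|_{p+1}^{p+1}$ have a common limit $\ell$. By \eqref{I2}, $c=\frac2N\ell$, so $\ell>0$. Letting $n\to\infty$ in
\[
S|v_n^+|_{p+1}\leq\|z_n\|\leq|u_n|_{q+1}^q+C|u_n|_{s+1}^s,
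\]
we get $S\ell^{\frac1{p+1}}\leq\ell^{\frac q{q+1}}$, that is, $\ell\geq S^{N/2}$. This contradicts $c<\frac2NS^{N/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The hypotheses do not change when $(u,p,r,\lambda)$ and $(v,q,s,\mu)$ are interchanged. Indeed, $\kappa$ is preserved by duality, and $(\lambda\mu^r\kappa^{r+1})^s=\mu\lambda^s\kappa^{s+1}$ if $rs=1$. For $N=3$, the points $(7/2,8)$ and $(8,7/2)$ both lie on \eqref{HC}. So we may assume that $p\leq q$. Then \eqref{range} holds: for $N\geq4$ we have $q+1\geq\frac{2N}{N-2}\geq(\frac N{N-2})^2$, and for $N=3$ the hypothesis says that $q\geq8$.

Take $e$ from Proposition \ref{level}. By Proposition \ref{geometry}, $\|e\|>\varrho$. Let $c$ be the infimum, over all paths in $X$ from $0$ to $e$, of the maximum of $I$ along the path. The two propositions give $\alpha\varrho^m\leq c<\frac2NS^{N/2}$. The Mountain Pass theorem without the Palais--Smale condition \cite[Theorem 2.2]{BN} provides a sequence with $I(z_n)\to c$ and $I'(z_n)\to0$. Proposition \ref{PS} and Lemma \ref{reg} complete the proof.
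\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Regularity of weak solutions}\label{sec:reg}

Regularity on the critical hyperbola is known; see \cite[Section 2]{GS} and the references there, and \cite{PST} for Neumann conditions. The proof below combines a level set iteration in the style of De Giorgi with Hedberg's splitting of a potential \cite{Hed}.

\begin{proof}[\textbf{Proof of Lemma \ref{reg}}]
Since $f\geq0$, we have $u\geq0$, and then $v\geq0$. For $t\geq1$ define
\[
U(t)=\big|u\chi_{\{u^{q+1}>t\}}\big|_{q+1},\qquad V(t)=\big|v\chi_{\{v^{p+1}>t\}}\big|_{p+1}.
\]
Constants below may depend on $(u,v)$, but not on $t$. Write $f(v)=f_1+f_2$ with $f_1=f(v)\chi_{\{v^{p+1}\leq t\}}$. Then
\[
|f_1|_\infty\leq Ct^{\frac p{p+1}},\qquad |f_1|_{\frac{p+1}p}\leq C,\qquad |f_2|_{\frac{p+1}p}\leq CV(t)^p.
\]
Split the convolution $\Gamma*f_1$ at distance $R=t^{-1/N}$, and apply H\"older's inequality to the outer part. By \eqref{HC},
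\[
Kf_1\leq\Gamma*f_1\leq CR^2t^{\frac p{p+1}}+CR^{-\frac N{q+1}}= Mt^{\frac1{q+1}}
\]
for some constant $M$. On the set where $u>2Mt^{\frac1{q+1}}$ we therefore have $u\leq2Kf_2$. We apply \eqref{HLS} to $f_2$, and then argue in the same way with the second equation. This yields $\Lambda>1$ such that
\[
U(\Lambda t)\leq CV(t)^p,\qquad V(\Lambda t)\leq CU(t)^q,\qquad\text{and so}\qquad U(\Lambda^2t)\leq CU(t)^{pq}.
\]
As $t\to\infty$, $U(t)$ decreases to $0$. Since $pq>1$, for each $k>0$ we obtain $U(\Lambda^2t)\leq\Lambda^{-2k}U(t)$ for all large $t$, and thus $U(t)=O(t^{-k})$. So the measure of $\{u^{q+1}>t\}$ decays faster than any power of $t$, and $u\in L^\theta(\Omega)$ for every $\theta<\infty$.

The $L^\theta$ estimates for $-\Delta$ now give $v\in C^1(\overline\Omega)$, so $f(v)$ is H\"older continuous. Schauder theory gives $u\in C^2(\overline\Omega)$, and in turn $v\in C^2(\overline\Omega)$. Since $v\not\equiv0$, the strong maximum principle gives $u>0$ and then $v>0$ in $\Omega$.
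\end{proof}

\subsection{Estimate of the Mountain Pass level}\label{sec:level}

Let $p\leq q$. By Lions \cite[Corollary I.2]{Lions}, the constant $S$ is attained. After normalization, this gives positive, radially decreasing functions $\varphi,\psi\in C^2(\R^N)$ with
\[
-\Delta\varphi=\psi^p,\qquad-\Delta\psi=\varphi^q,\qquad\int_{\R^N}\varphi^{q+1}dx=\int_{\R^N}\psi^{p+1}dx=S^{N/2}.
\]
By Hulshof and van der Vorst \cite[Theorem 2]{HV}, since $p\leq q$, the function $|x|^{N-2}\psi(x)$ has a finite positive limit as $|x|\to\infty$. We need nothing else about the ground state. Put
\[
a=\frac N{q+1},\qquad b=\frac N{p+1},\qquad\sigma=\frac N{N-2},
\]
so that $a+b=N-2$. For $0<\delta<1$, the functions $\varphi_\delta=\delta^{-a}\varphi(\cdot/\delta)$ and $\psi_\delta=\delta^{-b}\psi(\cdot/\delta)$ satisfy the same equations and integral identities as $\varphi$ and $\psi$. Moreover,
\begin{equation}\label{decay}
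\psi_\delta(x)\asymp\delta^a(\delta+|x|)^{2-N},
\end{equation}
where $\asymp$ means that the quotient lies between two positive constants. Consequently, on a fixed ball $D$ centered at $0$, as $\delta\to0$,
\begin{equation}\label{int}
\int_D\psi_\delta^\theta\,dx\asymp
\begin{cases}
\delta^{a\theta}&\text{if }0<\theta<\sigma,\\
\delta^{a\sigma}|\log\delta|&\text{if }\theta=\sigma,\\
\delta^{N-b\theta}&\text{if }\theta>\sigma.
\end{cases}
\end{equation}
Since $N-b\sigma=a\sigma$, in each of the three cases
\begin{equation}\label{always}
\delta^{a\sigma}=o\Big(\int_D\psi_\delta^\theta\,dx\Big).
\end{equation}

\begin{proof}[\textbf{Proof of Proposition \ref{level}}]
After a translation, $B=B(0,\rho)\subset\subset\Omega$ for some $\rho>0$. Let $\epsilon_\delta\leq C\delta^a$ be the value of $\psi_\delta$ on $\partial B$, and set
\[
z_\delta=\varphi_\delta^q\chi_B,\qquad w_\delta=(\psi_\delta-\epsilon_\delta)^+ .
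\]
The function $Kz_\delta-(\psi_\delta-\epsilon_\delta)$ is harmonic in $B$ and nonnegative on $\partial B$, and $w_\delta=0$ outside $B$. Hence $Kz_\delta\geq w_\delta$ in $\Omega$. Together with the inequality in \eqref{G}, this gives, for $t>0$,
\begin{equation}\label{ray}
I(tz_\delta)\leq S^{N/2}h(t)+t^{r+1}\Big(\frac{t^{p-r}}{p+1}\mathcal L_\delta-\frac\lambda{r+1}\mathcal G_\delta\Big).
\end{equation}
Here $h(t)=\frac q{q+1}t^{\frac{q+1}q}-\frac1{p+1}t^{p+1}$, and the loss and the gain are
\[
\mathcal L_\delta=\int_{\R^N}(\psi_\delta^{p+1}-w_\delta^{p+1})\,dx,\qquad\mathcal G_\delta=\int_Bw_\delta^{r+1}\,dx.
\]

We claim that $\mathcal L_\delta=o(\mathcal G_\delta)$ as $\delta\to0$. By the mean value theorem, \eqref{decay} and \eqref{int},
\[
\mathcal L_\delta\leq(p+1)\epsilon_\delta\int_B\psi_\delta^p\,dx+\int_{\R^N\setminus B}\psi_\delta^{p+1}dx\leq C\big(\delta^{a(p+1)}|\log\delta|+\delta^{N-2}\big).
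\]
The last term accounts for $p>\sigma$, since $a+N-bp=N-2$. On the other hand, by \eqref{decay} there is a fixed ball $D\subset B$ centered at $0$ on which $\psi_\delta\geq2\epsilon_\delta$ for all small $\delta$. So
\begin{equation}\label{gain}
\mathcal G_\delta\geq2^{-r-1}\int_D\psi_\delta^{r+1}dx\geq C^{-1}\delta^{a(r+1)}.
\end{equation}
Since $r<p$, this shows that $\delta^{a(p+1)}|\log\delta|=o(\mathcal G_\delta)$. The second inequality in \eqref{range} says exactly that $a\sigma\leq N-2$, so \eqref{always} and \eqref{gain} give $\delta^{N-2}=o(\mathcal G_\delta)$. The claim follows.

Because $pq>1$, we have $\max_{t\geq0}h(t)=h(1)=\frac2N$, and we can fix $T>0$ with $h(T)<0$. By the claim and \eqref{ray}, for small $\delta$,
\[
I(tz_\delta)<S^{N/2}h(t)\qquad\text{for all }0<t\leq T.
\]
Thus $e=Tz_\delta$ has the required properties.
\end{proof}

\begin{obs}
The lower bound on $q$ in \eqref{range} served only to obtain $\delta^{N-2}=o(\mathcal G_\delta)$. Let $N=3$ and $p\leq q$. Then $\mathcal G_\delta\geq C^{-1}\max\{\delta^{a(r+1)},\delta^{3-b(r+1)}\}$, where the second bound comes from integrating over $|x|<\delta$. Hence the conclusion of Theorem \ref{main} also holds when $7/2<p\leq q$, provided that
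\[
r<\frac{q-2}3\qquad\text{or}\qquad r>\frac{2p-1}3 .
\]
For $r=s=1$ the first condition is $q>5$. By symmetry, when $N=3$, $r=s=1$ and $\lambda\mu<\lambda_1^2$, there is a positive solution at every point of \eqref{HC} other than $(5,5)$. At that point, if $\lambda=\mu$, testing the difference of the equations with $u-v$ gives $u=v$. The system then reduces to \eqref{eq:BN}, which has no solution in a ball for small $\lambda$. This answers the second open problem in \cite[Section 1]{GS}: in the notation used there, $p_*=p^*=5$.
\end{obs}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, \emph{J. Math. Pures Appl.} 55 (1976), 269--296.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

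\bibitem{GS} A. Guimar\~aes and E. Moreira dos Santos, On Hamiltonian systems with critical Sobolev exponents, arXiv:2212.04841 (2022).

\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{HMV} J. Hulshof, E. Mitidieri and R. van der Vorst, Strongly indefinite systems with critical Sobolev exponents, \emph{Trans. Amer. Math. Soc.} 350 (1998), 2349--2365.

\bibitem{HV} J. Hulshof and R. van der Vorst, Asymptotic behaviour of ground states, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2423--2431.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.

\bibitem{MS} J. L. F. Melo and E. Moreira dos Santos, Critical and noncritical regions on the critical hyperbola, in \emph{Contributions to Nonlinear Elliptic Equations and Systems}, Birkh\"auser, 2015.

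\bibitem{Mit} E. Mitidieri, A Rellich type identity and applications, \emph{Comm. Partial Differential Equations} 18 (1993), 125--151.

\bibitem{PST} A. Pistoia, D. Schiera and H. Tavares, Existence of solutions on the critical hyperbola for a pure Lane-Emden system with Neumann boundary conditions, arXiv:2211.04839 (2022).

\bibitem{vdV} R. van der Vorst, Variational identities and applications to differential systems, \emph{Arch. Rational Mech. Anal.} 116 (1992), 375--398.

\end{thebibliography}

\end{document}
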